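\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform approximation of the occupation times of random interlacements by the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the occupation times $L_{x,u}$ of random interlacements on an arbitrary transient weighted graph with a Gaussian free field $\gamma$. Simultaneously at all sites of a finite set, $L_{x,u}$ differs from $\frac12(\gamma_x+\sqrt{2u})^2$ by at most a universal multiple of the largest Green function value on the set. This holds once $u$ exceeds a universal multiple of the squared expected maximum of the field. The error and the range are both optimal up to constants. We apply this to the occupation times of rods of length $N$ in $\IZ^3$, which Sznitman related, for finitely many rods, to the two-dimensional free field. At levels $u$ of order at least $\log N/N$, the approximation holds uniformly over all rods within distance $r$ of the origin if and only if $\log r=o(\sqrt{uN})$. This criterion needs no assumption on $r$ when $uN=O(\log^2N)$. At higher levels we prove it when $N/r$ exceeds every power of $\log N$.
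\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article concerns the size of the regions on which the occupation times of random interlacements are uniformly close to a Gaussian free field. Sznitman \cite{S1} proved two limit theorems relating these objects. One is for the sites of $\IZ^d$ at high level. The other is for long rods in $\IZ^3$, and there the two-dimensional free field appears. Both involve a fixed finite number of sites or rods. We replace them by couplings that control a growing region at once, and we determine how large the region can be.

We begin with the model. Continuous time random interlacements at level $u$ on a transient weighted graph form a Poisson cloud of doubly infinite trajectories. The trajectories that meet a finite set $K$ enter it with intensity $u$ times its equilibrium measure. They then move as independent random walks with exponential holding times of mean one. We write $L_{x,u}$ for the total time spent at $x$, divided by the weight of $x$; on $\IZ^d$ each site has weight one. The free field $\gamma$ is the centered Gaussian field whose covariance is the Green density $g(\cdot,\cdot)$.

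For $d=3$, $N>1$ and $u=u_N$, put
\[
J=\{1,\dots,N\},\qquad \cL_y=\sum_{z\in J}L_{(y,z),u}\quad(y\in\IZ^2),\qquad t=Nu .
\]
Let $a(\cdot)$ be the potential kernel of the planar walk. Let $\psi$ be the free field on $\IZ^2$ pinned at the origin, with covariance $3(a(y)+a(y')-a(y-y'))$. Suppose that $t/\log N\to\alpha\in(0,\infty]$. Theorems 4.9 and 4.2 of \cite{S1} give, in the sense of finite-dimensional distributions,
\begin{equation}
\cL_0/t\Longrightarrow\zeta,\qquad (\cL_y-\cL_0)/\sqrt t\Longrightarrow\sqrt\zeta\,\psi_y. \tag{0.1}
\end{equation}
Here $\zeta$ is independent of $\psi$ and $E[e^{-\lambda\zeta}]=\exp\{-\lambda/(1+3\lambda/(\pi\alpha))\}$. For finite $\alpha$ the results are stated there with $t=\alpha\log N$; the first limit, which is the only one we use, extends by monotonicity in $u$. At lower levels a given rod is not visited.

Let $D_r=\{y\in\IZ^2:|y|<r\}$. Given radii $r=r_N\ge2$, we say that \emph{uniform approximation holds} if $\cL$ and $\psi$ can be coupled, for each $N$, so that
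\begin{equation}
\max_{y\in D_r}\Big|\sqrt{\cL_y}-\sqrt{\cL_0}-\tfrac12\psi_y\,1\{\cL_0>0\}\Big|\longrightarrow0\quad\text{in probability}. \tag{0.2}
\end{equation}
Assuming only $\liminf t/\log N>0$, we show in Theorem 5.1 that
\begin{align}
&\text{(0.2) implies $\log r=o(\sqrt t)$ and $r=o(N)$}, \tag{0.3}\\
&\text{(0.2) holds if $\log r=o(\sqrt t)$ and $r=o(N/\log^kN)$ for every $k$}. \tag{0.4}
\end{align}
Thus for $t=O(\log^2N)$, uniform approximation holds \emph{if and only if} $\log r=o(\sqrt t)$. In the main regime $u=\alpha\log N/N$ of \cite{S1}, the admissible radii are exactly $\exp\{o(\sqrt{\log N})\}$. The coupling also gives the joint convergence in (0.1), which is the input missing in Remark 4.10(2) of \cite{S1}. One range is left undecided: radii between $N/\log^kN$ and $o(N)$, when $t\gg\log^2N$.

These results rest on an estimate valid on every graph. For a finite set $K$, put $g=\max_Kg(x,x)$ and $M=E[\max_K|\gamma_x|]$. Theorem 3.1 states that when $u\ge c_0M^2$ there is a coupling in which, outside an event of probability $Ce^{-cu/g}$,
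\begin{equation}
\max_{x\in K}\Big|L_{x,u}-\tfrac12(\gamma_x+\sqrt{2u})^2\Big|\le Cg,\qquad
\max_{x\in K}\Big|\sqrt{2L_{x,u}}-\sqrt{2u}-\gamma_x\Big|\le \frac{Cg}{\sqrt u}. \tag{0.5}
\end{equation}
All constants are universal. Neither the error nor the range of $u$ can be improved except in the constants; see Remark 3.3. On $\IZ^d$ the first error is bounded on any set of at most $e^{cu}$ sites, whereas Theorem 5.1 of \cite{S1} treats a fixed set. The estimate applies equally to the local times of a reversible chain at an inverse local time.

The closest earlier result is the isomorphism theorem of Sznitman \cite{S2}, the analogue for interlacements of the generalized second Ray--Knight theorem \cite{EKMRS}. With $\gamma$ independent of $L_u$, it reads
\begin{equation}
\big(L_{x,u}+\tfrac12\gamma_x^2\big)_x\ \overset{\rm law}{=}\ \big(\tfrac12(\gamma_x+\sqrt{2u})^2\big)_x . \tag{0.6}
\end{equation}
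It gives (0.5) with $\max_K\gamma_x^2$ in place of $g$. On a box of $\IZ^d$, $d\ge3$, or of $\IZ^2$, this is larger by a factor of order $\log|K|$. For rods, even after a reduction to the plane, that bound only reaches $\log r=o(t^{1/4})$. A one-sided comparison, namely stochastic domination of $\sqrt{2L_u}$ by $(\gamma+\sqrt{2u})_+$, is due to Ding \cite{Di} for trees and to Zhai \cite{Zh} in general. The identity (0.6) underlies much of the work on exceptional points of the planar walk \cite{AB,Bi} and on its cover time \cite{LS,Zhou}. Rodriguez \cite{Ro} proved a pinned version of it for two-dimensional interlacements. We know of no earlier two-sided bound such as (0.5) on general graphs, and of no extension of (0.1) to growing windows.

The proof of (0.5) has two steps. We first show that at high level the occupation field \emph{contains} an independent squared free field. This uses loop erasure and the telescoping of determinants familiar from Wilson's algorithm \cite{Wi,LJ}. In one dimension, related decompositions involve squared Bessel processes of negative dimension \cite{PW}. After this step, adding the term $\frac12\gamma^2$ of (0.6) amounts to passing from a real shifted free field to a complex one. We then realize the law of the modulus of the complex field as the stationary law of a diffusion, in the spirit of Gy\"ongy's mimicking theorem \cite{Gy}. The Brascamp--Lieb inequality, applied to the phases, shows that this diffusion stays close to an Ornstein--Uhlenbeck process. The rods are reduced to the plane by a decomposition into crossings of an annulus, as in \cite{DPRZ}.

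Section 1 fixes notation and gathers the tools. Section 2 extracts the free field, and Section 3 proves (0.5). Section 4 compares the rods with a planar walk, and Section 5 proves (0.3) and (0.4).

The letters $c,C$ denote positive universal constants whose values may vary. Numbered constants are fixed. Any other dependence is indicated.

\section{Notation and preliminary facts}

A \emph{network} is a finite set $K$ with symmetric conductances $c_{xy}\ge0$ and killing rates $\kappa_x\ge0$. Its chain jumps from $x$ to $y\ne x$ at rate $c_{xy}$ and is killed at rate $\kappa_x$. We assume that it is killed almost surely. Its Green matrix $G$ is the inverse of the matrix of the form
\[
\cE(f)=\sum_{\{x,y\}}c_{xy}(f_x-f_y)^2+\sum_x\kappa_xf_x^2 .
\]
We add a point $*$, joined to each $x$ with conductance $\kappa_x$, at which all fields vanish. The field $L_u=(L_{x,u})_{x\in K}$ records the time spent at each site by a Poisson family of independent chains whose starting points have intensity $u\kappa$.

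The restriction of the interlacement occupation times to a finite set $K$ has this form. The chain is the trace of the walk on $K$, $\kappa$ is the equilibrium measure, and $G$ is the restriction of the Green density. The local times of a reversible chain on $K\cup\{*\}$, stopped when its local time at $*$ reaches $u$, also have this form.

We write $\|\cdot\|$ for the supremum norm and $(\cdot,\cdot)$ for the scalar product. The fields $\gamma,\gamma'$ are independent, centered and Gaussian with covariance $G$. We set
\[
g=\max_xG_{xx},\qquad M=E\|\gamma\|,\qquad \mathsf d(x,y)=E[(\gamma_x-\gamma_y)^2]^{1/2}\quad(x,y\in K\cup\{*\}).
\]
Then $2g/\pi\le M^2\le2g\log(2|K|)$, and Gaussian concentration gives
\begin{equation}
P[\|\gamma\|\ge M+\lambda]\le e^{-\lambda^2/2g}. \tag{1.1}
\end{equation}
The identity (0.6) holds on every network. For $V\ge0$, and for small $V$ of any sign, one has (\cite{S1}, Theorems 2.1, 2.3 and Remark 2.4(4))
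\begin{equation}
E[e^{-(V,L_u)}]=\exp\{-u(V,(I+GV)^{-1}1)\}. \tag{1.2}
\end{equation}
In particular $\sqrt{2L_{x,u}}$ has the law at time $G_{xx}$ of a zero-dimensional Bessel process started at $\sqrt{2u}$. The Chernoff bound then gives
\begin{equation}
P\big[\,|\sqrt{L_{x,u}}-\sqrt u|\ge\lambda\big]\le2e^{-\lambda^2/G_{xx}}. \tag{1.3}
\end{equation}

We use three general results.

\smallskip\noindent\textbf{(A)} \emph{Talagrand's comparison theorem} (\cite{Ve}, Theorems 8.5.5 and 8.6.1). Suppose that $E[e^{\lambda(\xi_x-\xi_y)}]\le e^{\lambda^2\varepsilon^2\mathsf d(x,y)^2/2}$ for all real $\lambda$ and all $x,y\in K\cup\{*\}$. Then $P[\|\xi\|>C\varepsilon(M+\lambda\sqrt g)]\le2e^{-\lambda^2}$ for $\lambda\ge0$.

\smallskip\noindent\textbf{(B)} \emph{The Brascamp--Lieb inequality} (\cite{BL}, Theorem 4.1). Consider a probability density $e^{-H}$ on an open convex set. Suppose that $H(\theta)-\frac12(\theta,A\theta)$ is convex, with $A$ positive definite. Then $\Var F\le E[(\nabla F,A^{-1}\nabla F)]$.

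\smallskip\noindent\textbf{(C)} \emph{The superposition principle} (\cite{Tr}, Theorem 2.5). Let $\mu$ be a compactly supported probability on $\mathbb R^K$. Let $v$ be a vector field and $\Gamma$ a field of positive semidefinite matrices, both Borel and $\mu$-integrable. Suppose that $\int(\sum\Gamma_{xy}\partial_x\partial_yF+\sum v_x\partial_xF)\,d\mu=0$ for all $F$ of class $C^2$. Then on any bounded time interval there is a continuous process $\rho_s$ with all marginals equal to $\mu$, such that $d\rho_s=v(\rho_s)ds+\sqrt2\,dX_s$. Here $X$ is a continuous martingale with bracket $\Gamma(\rho_s)ds$.

\smallskip
We write $\preceq$ for the order of symmetric matrices and $\circ$ for the entrywise product. By Schur's theorem, the entrywise product with a positive semidefinite matrix preserves $\preceq$.

\begin{lemma}
$G\circ G\preceq4g\,G$.
\end{lemma}

\begin{proof}
One has $(f,(G\circ G)f)=E[(f,\gamma\gamma')^2]$. Orient the edges $e$ of $K\cup\{*\}$. Let $\nabla_e$ be the difference along $e$, and let a bar denote the average over its two ends. Then
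\[
(f,\gamma\gamma')=\cE(Gf,\gamma\gamma')=\sum_ec_e\nabla_e(Gf)\,\big(\bar\gamma_e\nabla_e\gamma'+\bar\gamma'_e\nabla_e\gamma\big).
\]
For deterministic $j$, the variance of $\sum c_ej_e\nabla_e\gamma'$ equals $\sup_{\cE(v)=1}(\sum c_ej_e\nabla_ev)^2$, which is at most $\sum c_ej_e^2$. Condition on $\gamma$ and use $E[\bar\gamma_e^2]\le g$. The first of the two sums above then has second moment at most $g\,\cE(Gf)=g(f,Gf)$. The second sum has the same law.
\end{proof}

We finish with some planar facts; see \cite{LL}, Chapters 4 and 6. Let $Y$ be the walk on $\IZ^2$ that jumps along each edge at rate $1/6$. It is the horizontal part of the walk on $\IZ^3$. Killing $Y$ at its exit time $T$ from $D_R$ defines the \emph{planar network} $D_R$. Its Green matrix is $G_{yy'}=\frac32(E_y[a(Y_T-y')]-a(y-y'))$, and $a(y)=\frac2\pi\log|y|+\text{const}+O(|y|^{-2})$. Hence $g$ and $M$ are at most $C\log R$, and
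\begin{equation}
G_{yy}-G_{yy'}=\tfrac32a(y-y')+O(|y-y'|/R)\qquad\text{for }y,y'\in D_{R/2}. \tag{1.4}
\end{equation}
Let $\gamma$ be the free field of this network. By the Markov property of the free field we may write
\begin{equation}
\psi/\sqrt2=\gamma-\gamma_0+\mathfrak h\ \text{ on }D_R,\qquad E\big[\max\nolimits_{D_r}\mathfrak h^2\big]\le C(r/R)^2\quad\text{for }r\le R/16. \tag{1.5}
\end{equation}
Here $\mathfrak h$ is independent of $\gamma$, harmonic in $D_R$, and zero at the origin. To check the bound, note that (1.4) gives $E[\mathfrak h_y^2]\le C$ on $D_{R/2}$. The gradient and mean value estimates for harmonic functions bound $\max_{D_r}|\mathfrak h|$ by $Cr/R$ times the average of $|\mathfrak h|$ over $D_{R/2}$.

\section{A free field inside the occupation times}

The isomorphism (0.6) adds a squared free field to $L_u$. In this section we show that one can also be subtracted. The network is arbitrary.

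\begin{proposition}
If $u\ge c_1M^2$, one can construct $L_u$, a free field $\gamma$, and a random vector $R$ independent of $\gamma$, such that
\begin{equation}
P\big[L_u\ne R+\tfrac12\gamma^2\big]\le Ce^{-cu/g}. \tag{2.1}
\end{equation}
\end{proposition}

\begin{proof}
Identify $K$ with $\{1,\dots,k\}$ and $*$ with $0$. Take the chains in uniformly random order and list the sites they visit, ending each chain with the letter $0$. This gives a word $w^0$. A word made of $m$ chains has probability $e^{-u\sum\kappa_x}/m!$, times the factors $u\kappa_x$ of its starting points, times the transition probabilities of its steps. We call this expression the weight of the word. Each nonzero letter carries an independent exponential holding time.

For $i=1,\dots,k$ we define $w^i$ from $w^{i-1}$. If $w^{i-1}$ does not contain $i$, we say that step $i$ fails, and we stop. Otherwise, let $\omega_i$ be the stretch that runs from the first $i$ to the last $i$ preceding the next letter smaller than $i$. It is a loop at $i$ in $\{i,\dots,k\}$, possibly a single letter. We remove it together with all its holding times, and put in its place one letter $i$ with holding time zero. The result is $w^i$.

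Call a word \emph{$i$-reduced} if, for each $1\le j\le i$, it contains $j$, and its first $j$ is followed by a smaller letter before any other $j$. The condition for $j$ involves only the subsequence of letters at most $j$. So for $j<i$ it is unaffected by inserting or removing a loop in $\{i,\dots,k\}$. Consequently $w^{i-1}\mapsto(w^i,\omega_i)$ is a bijection from the $(i-1)$-reduced words that contain $i$ onto the product
\[
\{i\text{-reduced words}\}\times\{\text{loops at $i$ in }\{i,\dots,k\}\}.
\]
The weight of $w^{i-1}$ is the weight of $w^i$ times the transition probabilities of the steps of $\omega_i$.

Let $\mu_i$ be the law of the chain started at $i$, killed on leaving $\{i,\dots,k\}$, and observed until the end of its last visit to $i$. It gives each loop a probability proportional to the product of its transition probabilities. By induction, on the event that the first $i$ steps succeed, $(w^i,\omega_1,\dots,\omega_i)$ is distributed as the product of a sub-probability measure with $\mu_1\otimes\dots\otimes\mu_i$. This includes the holding times.

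If all steps succeed, let $R'$ be the occupation field of $w^k$. If step $i$ fails, which is an event determined by $w^{i-1}$, put $R'=0$ and sample $\omega_i,\dots,\omega_k$ independently from $\mu_i,\dots,\mu_k$. Then $R',\omega_1,\dots,\omega_k$ are independent and $\omega_i$ has law $\mu_i$. Let $O$ be the total occupation field of these loops. If no step fails, then $L_u=R'+O$. If step $i$ fails, then $L_{i,u}\le O_i$.

For $V\ge0$, let $\Delta_i(V)$ be the determinant of $G^{-1}+V$ restricted to $\{i,\dots,k\}$, with $\Delta_{k+1}=1$. By the last exit decomposition, the Laplace transform of the occupation field of $\omega_i$ is the ratio of the Green functions at $(i,i)$ of the chain in $\{i,\dots,k\}$ with and without the extra killing $V$. By Cramer's rule this ratio is
\[
\frac{\Delta_{i+1}(V)/\Delta_i(V)}{\Delta_{i+1}(0)/\Delta_i(0)} .
\]
The product over $i$ telescopes to $\det(I+GV)^{-1}$. On an extended space we may therefore write $O=\frac12\gamma^2+\frac12\gamma'^2$, with $\gamma,\gamma',R'$ independent. Set $R=R'+\frac12\gamma'^2$.

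A failure requires $\|O\|\ge u/2$ or $\min_xL_{x,u}\le u/2$. For $c_1$ large, both events have probability at most $Ce^{-cu/g}$. The first bound follows from (1.1), and the second from (0.6) and (1.1).
\end{proof}

\section{Occupation times at high level}

We now prove (0.5) on an arbitrary network.

\begin{theorem}
If $u\ge c_0M^2$, then $L_u$ and $\gamma$ can be coupled so that, with probability at least $1-Ce^{-cu/g}$,
\begin{equation}
\big\|L_u-\tfrac12(\gamma+\sqrt{2u})^2\big\|\le Cg\qquad\text{and}\qquad\big\|\sqrt{2L_u}-\sqrt{2u}-\gamma\big\|\le Cg/\sqrt u . \tag{3.1}
\end{equation}
\end{theorem}

The main work lies in the following purely Gaussian statement.

\begin{proposition}
If $h\ge c_2M$, the field $\rho=|h+\gamma+i\gamma'|$ can be coupled with a free field $\widetilde\gamma$ so that
\begin{equation}
P\big[\|\rho-h-\widetilde\gamma\|>Cg/h\big]\le Ce^{-ch^2/g}. \tag{3.2}
\end{equation}
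\end{proposition}

\begin{proof}[Proof of Theorem 3.1, given Proposition 3.2]
Write $A\approx B$ if the laws of $A$ and $B$ can be coupled so that $\|A-B\|\le Cg$ outside an event of probability $Ce^{-cu/g}$. Up to the constants this relation is transitive, by gluing couplings. It is preserved when the same independent vector is added to both sides.

Take $h=\sqrt u$. By (3.2) and (1.1), $\frac12(\gamma+h)^2\approx\frac12(\gamma+h)^2+\frac12\gamma'^2$. Split $L_u$ into two independent copies of $L_{u/2}$, and apply Proposition 2.1 to one of them. With independent summands throughout, (0.6) gives
\begin{equation}
L_u\approx R+\tfrac12\gamma^2+L_{u/2}\overset{\rm law}=R+\tfrac12(\gamma+h)^2 . \tag{3.3}
\end{equation}
Using (3.3) twice, and then (0.6) again, we obtain
\[
L_u\approx R+\tfrac12(\gamma+h)^2\approx R+\tfrac12(\gamma+h)^2+\tfrac12\gamma'^2\approx L_u+\tfrac12\gamma'^2\overset{\rm law}=\tfrac12(\gamma+\sqrt{2u})^2 .
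\]
This is the first bound in (3.1). The second follows from it on the event $\|\gamma\|\le\sqrt u$.
\end{proof}

\begin{proof}[Proof of Proposition 3.2]
Write $\Phi=h+\gamma+i\gamma'=\rho e^{i\theta}$ with $\theta\in(-\pi,\pi]^K$. Put $\varepsilon=32g/h^2$. We take $c_2$ large, so that $\varepsilon\le1/2$.

\emph{Step 1: a cutoff.} Let $\phi(s)=\min\{1,(2-2s)_+\}$ and
\[
\chi=\phi\big(2\|\rho-h\|/h\big)\,\phi\big(6\|\theta\|/\pi\big).
\]
This function of $\Phi$ is supported in $\{\|\rho-h\|\le h/2,\ \|\theta\|\le\pi/6\}$. It equals $1$ when $\|\Phi-h\|\le h/8$, so $P[\chi<1]\le Ce^{-ch^2/g}$. We may assume that $E[\chi]\ge1/2$. Moreover $\chi$ is $C/h$-Lipschitz for the supremum norm. Hence $\sum_y|\nabla_y\chi|\le(C/h)1\{\chi<1\}$ almost everywhere, where $\nabla_y$ is the gradient in $\Phi_y\in\mathbb R^2$.

It suffices to prove (3.2) for the law $\mu$ of $\rho$ under $\widetilde P=\chi P/E[\chi]$. We write $\langle\cdot\rangle$ for the conditional expectation given $\rho$ under $\widetilde P$.

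\emph{Step 2: the phases.} Given $\rho$, the field $\theta$ has an even density on the cube $\|\theta\|<\pi/6$, proportional to
\[
\phi\big(6\|\theta\|/\pi\big)\exp\Big\{\sum_{\{x,y\}}c_{xy}\rho_x\rho_y\cos(\theta_x-\theta_y)+h\sum_x\kappa_x\rho_x\cos\theta_x\Big\}.
\]
The first factor is log-concave. All the cosines are at least $1/2$, and $\rho_x\ge h/2$. Thus (B) applies with $A=(h^2/8)G^{-1}$. Define
\[
m_x=\langle\cos\theta_x\rangle,\qquad \mathsf D=\operatorname{diag}(m),\qquad Q_{xy}=\langle\cos(\theta_x-\theta_y)\rangle,\qquad\Gamma=G\circ Q .
\]
The matrix $Q$ is positive semidefinite. Applied to linear functions, (B) gives $\langle(\theta_x-\theta_y)^2\rangle\le8\mathsf d(x,y)^2/h^2$ on $K\cup\{*\}$. Since $|\cos s-\cos s'|\le\frac12|s-s'||s+s'|$, it follows that
\begin{equation}
0\le1-m_x\le\frac{4g}{h^2},\qquad|m_x-m_y|\le\frac{8\sqrt g\,\mathsf d(x,y)}{h^2},\qquad1-Q_{xy}\le\frac{4\mathsf d(x,y)^2}{h^2}. \tag{3.4}
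\end{equation}
Next apply (B) to $\sum f_x\cos\theta_x$ and to $\sum f_x\sin\theta_x$, and add the results. Since $\langle\sin\theta_x\rangle=0$, we get $0\preceq Q-mm^T\preceq(8/h^2)\,G\circ Q$. Take the entrywise product with $G$ and use Lemma 1.1. This yields the key estimate
\begin{equation}
0\preceq\Gamma-\mathsf DG\mathsf D\preceq\frac8{h^2}\,G\circ G\circ Q\preceq\varepsilon\,\Gamma . \tag{3.5}
\end{equation}

\emph{Step 3: matching the covariances.} By (3.5), $\Gamma$ is invertible and the spectrum of $B=\Gamma^{-1/2}\mathsf DG\mathsf D\Gamma^{-1/2}$ lies in $[1-\varepsilon,1]$. Put $\mathsf T=\mathsf D^{-1}\Gamma^{1/2}B^{1/2}\Gamma^{-1/2}$, so that $\mathsf T\Gamma\mathsf T^T=G$. Let $U$ be a centered vector with covariance $\Gamma$, and let $V=\mathsf TU$. We claim that
\begin{equation}
E\big[\big((U-V)_x-(U-V)_y\big)^2\big]\le4\varepsilon^2\mathsf d(x,y)^2\qquad\text{for }x,y\in K\cup\{*\}. \tag{3.6}
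\end{equation}
Write $U-V=(U-\mathsf DV)+(\mathsf D-I)V$. The first term has covariance $\Gamma^{1/2}(I-B^{1/2})^2\Gamma^{1/2}\preceq\varepsilon^2\Gamma$. Moreover, by (3.4),
\[
E[(U_x-U_y)^2]=\mathsf d(x,y)^2+2G_{xy}(1-Q_{xy})\le2\mathsf d(x,y)^2 .
\]
The increment of the second term is $(m_x-1)(V_x-V_y)+(m_x-m_y)V_y$. By (3.4), its $L^2$ norm is at most $12g\,\mathsf d(x,y)/h^2$. Together these bounds prove (3.6).

\emph{Step 4: a diffusion for the modulus.} The Ornstein--Uhlenbeck generator
\[
\mathcal A=\sum_{x,y}G_{xy}\nabla_x\cdot\nabla_y-\sum_x(\Phi_x-h)\cdot\nabla_x
\]
is symmetric under $P$. Thus $E[\chi\,\mathcal AF]+\sum G_{xy}E[\nabla_xF\cdot\nabla_y\chi]=0$. For $F=F(\rho)$ one has $\nabla_xF=e^{i\theta_x}\partial_xF$ and
\[
\mathcal AF=\sum_{x,y}G_{xy}\cos(\theta_x-\theta_y)\partial_x\partial_yF+\sum_x\Big(\frac{G_{xx}}{\rho_x}-\rho_x+h\cos\theta_x\Big)\partial_xF .
\]
Conditioning on $\rho$, we see that $\mu$ satisfies the hypothesis of (C), with the matrix $\Gamma$ and the drift $v=h-\rho+b+b'$, where
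\[
b_x=\frac{G_{xx}}{\rho_x}-h(1-m_x),\qquad b'_x=\Big\langle\chi^{-1}\sum_yG_{xy}\,e^{i\theta_x}\cdot\nabla_y\chi\Big\rangle .
\]
By (3.4) and Step 1,
\begin{equation}
\|b\|\le6g/h,\qquad\int\|b'\|\,d\mu\le C(g/h)\,e^{-ch^2/g}. \tag{3.7}
\end{equation}

Let $\rho_s$ and $X_s$ be given by (C) on $[0,\tau]$, with $\tau=\log(h^2/g)$. By L\'evy's theorem, $W=\int\mathsf T(\rho_s)\,dX_s$ is a Brownian motion with covariance $G$. Solve $d\eta_s=-\eta_sds+\sqrt2\,dW_s$, with $\eta_0$ an independent free field. Then $\widetilde\gamma=\eta_\tau$ is a free field, $\rho_\tau$ has law $\mu$, and
\[
\rho_\tau-h-\widetilde\gamma=\frac g{h^2}(\rho_0-h-\eta_0)+\int_0^\tau e^{s-\tau}(b+b')(\rho_s)\,ds+\xi,\qquad\xi=\sqrt2\int_0^\tau e^{s-\tau}d(X-W)_s .
\]
By (1.1), (3.7) and Markov's inequality, the first two terms have norm at most $Cg/h$ outside an event of probability $Ce^{-ch^2/g}$. By (3.6), $\xi_x-\xi_y$ is the terminal value of a continuous martingale with bracket at most $4\varepsilon^2\mathsf d(x,y)^2$. Apply (A) with $\lambda=h/\sqrt g$. We get $\|\xi\|\le C\varepsilon h\le Cg/h$ outside an event of probability $2e^{-h^2/g}$. This proves (3.2).
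\end{proof}

\begin{remark}
(1) The error in (3.1) has the right order on every network. Take a site with $G_{xx}=g$. In any coupling, $\frac12(\gamma_x+\sqrt{2u})^2-L_{x,u}$ has mean $g/2$ and second moment at most $Cug$. When $u/g$ is large, it therefore cannot be bounded by $g/4$ outside an event of probability $Ce^{-cu/g}$.

(2) The range has the right order too. By symmetry and concentration, $\min_x\gamma_x\le-3M/8$ with probability at least $1-e^{-cM^2/g}$. If $\sqrt{2u}\le M/4$, then on this event $\|\sqrt{2L_u}-\sqrt{2u}-\gamma\|\ge M/8$, whatever the coupling. We do not determine the best constant $c_0$.

(3) Let $K$ be a square of side $n$ in $\IZ^2$, with conductances $1/4$ and killing at the boundary. Then $g$ and $M$ are of order $\log n$. By (3.1) and \cite{BDZ},
\[
\max_x\sqrt{2L_{x,u}}-\sqrt{2u}-2\sqrt{2/\pi}\,\big(\log n-\tfrac38\log\log n\big)
\]
is tight for $u\ge C\log^2n$. It converges in law when $u/\log^2n\to\infty$.
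\end{remark}

\section{From long rods to the planar walk}

From now on $d=3$, $n=\log N$, and limits are taken as $N\to\infty$. A sequence is \emph{negligible} if it is $o(n^{-k})$ for every $k$. In this section we assume that
\begin{equation}
t/n\to\alpha\in(0,\infty],\qquad\log r=O(\sqrt t),\qquad r/N\text{ is negligible}. \tag{4.1}
\end{equation}
We introduce two larger radii by setting
\[
\lambda=\min\{\log(N/r),n^{1/3}\},\qquad\Theta=e^{\sqrt{\lambda\log n}},\qquad r_1=re^{\lambda/4},\qquad r_2=\Theta r_1 .
\]
Since $\lambda/\log n\to\infty$, for large $N$ we have
\begin{equation}
1/\Theta\text{ and }r_2/N\text{ are negligible},\qquad\log\Theta=o(\lambda),\qquad\log r_2\le\log r+n^{1/3}. \tag{4.2}
\end{equation}
The next result compares the rods with a planar network at a random level.

\begin{proposition}
One can couple $\cL$ with a discrete variable $S\ge0$ and a field $\ell$ on $D_r$, with the following properties. Given $S$, the field $\ell$ has the law of the restriction to $D_r$ of the occupation field of the planar network $D_{r_2}$ at level $S$. Moreover, the first two limits being in probability,
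\begin{gather}
\max_{y\in D_r}\big|\sqrt{\cL_y}-\sqrt{\cL_0}-\big(\sqrt{\ell_y}-\sqrt{\ell_0}\big)\big|\to0,\qquad(S-\cL_0)/t\to0, \tag{4.3}\\
\lim_{\delta\to0}\limsup_NP[0<S<\delta t]=0,\qquad P\big[1\{S>0\}\ne1\{\cL_0>0\}\big]\to0 . \tag{4.4}
\end{gather}
\end{proposition}

Let $e$ be the equilibrium measure of $D_{r_1}$ in the planar network $D_{r_2}$. Its mass $|e|$ is of order $1/\log\Theta$. A \emph{block} is the occupation field on $D_r$ of $Y$, started from $e/|e|$ and killed on leaving $D_{r_2}$. A block has mean $1/|e|$ at every site. It is nonzero with probability
\[
p\le C\log\Theta/\log(r_2/r)\longrightarrow0 .
\]
On $D_r$, the planar occupation field at level $s$ is the sum of a Poisson number, of mean $s|e|$, of independent blocks.

Let $\mathsf B=D_N\times([-N,2N]\cap\IZ)$. Its capacity is of order $N$. The trajectories that meet $\mathsf B$ give a Poisson number, of mean at most $Ct$, of independent walks $X=(Y,Z)$ started from the normalized equilibrium measure of $\mathsf B$. For one such walk, let $A_y$ be the time spent in $\{y\}\times J$.

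\begin{lemma}
One can couple $X$ with an integer $\nu\le n^2$ and a sum $A'$ of $\nu$ independent blocks, the blocks being independent of $\nu$, as follows. Outside an event of negligible probability $q$, one has $A=A'$ on $D_r$, and $\nu>0$ only if $X$ visits $D_{r_1}\times J$.
\end{lemma}

\begin{proof}
Put $k=[n^2]$ and $b=\sqrt{r_2N}$. The walk visits a set $F\subseteq\mathsf B$ with probability $\capa(F)/\capa(\mathsf B)\le C\operatorname{diam}(F)/N$. Discarding an event of negligible probability, we may thus assume two things. First, $Y_0\notin D_{r_2}$. Second, $X$ does not visit $D_{r_1}\times\IZ$ at a height within $2b$ of $1$ or $N$.

Let $\sigma_1<\tau_1<\sigma_2<\cdots$ be the successive times at which $Y$ enters $D_{r_1}$ and then leaves $D_{r_2}$. Given the past, each interval $[\tau_i,\sigma_{i+1}]$ is longer than $N^4$ with probability at least $c/n$. The walk $X$ visits $\mathsf B$ after time $N^4$ with probability at most $C/N$. So visits to $\mathsf B$ after $\tau_k$ have negligible probability.

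Let $Z^o$ start at $Z_0$ and make only those jumps of $Z$ that occur while $Y\notin D_{r_2}$. It has a constant value $z_i$ on $[\sigma_i,\tau_i)$. The expected time that $Y$ spends in $D_{r_2}$ before entering $D_{r_1}$ is at most $C\sum_{D_{r_2}}a(y)\le Cr_2^2n$, from any starting point. Hence its expected time in $D_{r_2}$ before $\tau_k$ is at most $Cr_2^2n^3$. By Doob's inequality, $|Z-Z^o|\le b$ up to time $\tau_k$, outside an event of negligible probability. Then, for $i\le k$, $Z$ stays in $J$ during $[\sigma_i,\tau_i)$ if $z_i\in J$, and stays outside $J$ otherwise. Let $\beta^i$ be the occupation field of $Y$ on $D_r$ during that interval. We have shown that, outside an event of negligible probability,
\begin{equation}
A=\sum_{i\le k}\beta^i\,1\{z_i\in J\}. \tag{4.5}
\end{equation}

The $z_i$ are determined by $Z_0$, an independent vertical walk, and the times that $Y$ spends outside $D_{r_2}$ between the intervals $[\sigma_i,\tau_i)$. Let $H$ be the exit law from $D_{r_2}$ of the walk started at $0$. We use Proposition 6.4.5 of \cite{LL}. It says that the walk started in $D_{r_1}$, and conditioned to leave $D_{r_2}$ without returning to $D_{r_1}$, exits at $y'$ with probability $H(y')(1+O(\Theta^{-1}\log\Theta))$.

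Hence, given the path up to its last visit to $D_{r_1}$ before $\tau_i$, the law of $Y_{\tau_i}$ is within $C\Theta^{-1/2}$ of $H$ in total variation. By reversibility, given the path up to its last visit to $D_{r_2}^c$ before $\sigma_i$, the law of $Y_{\sigma_i}$ is within $C\Theta^{-1/2}$ of $e/|e|$. The first of these conditionings determines $\beta^i$. The second determines the time spent outside $D_{r_2}$ before $\sigma_i$.

Apply these two estimates successively. At a cost $Ck\Theta^{-1/2}$ in total variation, we may replace $\beta^1,\dots,\beta^k$ by independent blocks that are independent of $(z_i)$. The lemma follows from (4.5), with $\nu=|\{i\le k:z_i\in J\}|$.
\end{proof}

\begin{proof}[Proof of Proposition 4.1]
Apply Lemma 4.2 independently to each trajectory. Let $\mathcal N$ be the sum of the variables $\nu$, and $\cL'$ the sum of the fields $A'$. Given $\mathcal N$, the field $\cL'$ is a sum of $\mathcal N$ independent blocks. The number of nonzero blocks is binomial with parameters $\mathcal N$ and $p$. This law is within $p$ in total variation of the Poisson law of mean $\mathcal Np$ \cite{BH}. With $S=\mathcal N/|e|$, we can therefore construct $\ell$ so that $P[\ell\ne\cL']\le p$.

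If $t\le n^{10}$, then $P[\cL\ne\cL'\text{ on }D_r]\le Ctq\to0$. This gives the first limit in (4.3).

Suppose now that $t>n^{10}$. Consider a compound Poisson sum with at most $Ct$ terms on average. Assume that a term $\Delta$ satisfies $E[e^{|\Delta|/\sigma}]\le C$ and $P[\Delta\ne0]\le q'$. The logarithm of the Laplace transform of the centered sum is then at most $Ct\vartheta^2\sigma^2\sqrt{q'}$ for $|\vartheta|\le1/(4\sigma)$. So the sum is within $C\sigma(q'^{1/4}\sqrt{tn}+n)$ of its mean, outside an event of probability $CN^{-3}$.

The expected time spent in a rod is at most $Cn$ from any starting point. By Khas'minskii's lemma, we may thus take $\Delta=A_y$ with $\sigma=Cn$ and $q'=1$. We may also take $\Delta=A_y-A'_y$ with $\sigma=Cn^3$ and $q'=q$. The mean $\mu$ of $\cL_y-\cL'_y$ does not depend on $y\in D_r$, and $|\mu|\le Ctn^3\sqrt q$. Hence, with probability tending to one and uniformly on $D_r$,
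\[
|\cL_y-t|\le Cn^{3/2}\sqrt t,\qquad\cL_y-\cL'_y=\mu+o(\sqrt t).
\]
Write $\sqrt{\cL_y}-\sqrt{\cL_0}=(\cL_y-\cL_0)/(\sqrt{\cL_y}+\sqrt{\cL_0})$, and do the same for $\cL'$. The two numerators are $O(n^{3/2}\sqrt t)$ and differ by $o(\sqrt t)$. Both denominators equal $2\sqrt t(1+O(n^{-2}))$. This again gives the first limit in (4.3).

In both cases $(\ell_0-\cL_0)/t\to0$ in probability. Since $\log r_2=o(t)$, (1.3) gives $(\sqrt{\ell_0}-\sqrt S)/\sqrt t\to0$. This proves the second limit in (4.3). By (0.1), $S/t$ converges in law to $\zeta$.

If $\alpha=\infty$, then $\zeta=1$ and (4.4) follows. Let $\alpha<\infty$, so that $\log r_1=o(n)$. Consider the counting measure on $\{0\}\times([-N/n,N+N/n]\cap\IZ)$. Since $g(0,x)\sim3/(2\pi|x|)$, its potential is at least $(3/\pi-o(1))n$ on $D_{r_1}\times J$. Hence $\capa(D_{r_1}\times J)\le(1+o(1))\pi N/(3n)$. By Lemma 4.2,
\[
\liminf_NP[S=0]\ge e^{-\pi\alpha/3}=P[\zeta=0].
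\]
Together with the convergence of $S/t$, this gives the first claim in (4.4). For the second, recall that $\cL=\ell$ on $D_r$ with probability tending to one. One has $\ell_0=0$ when $S=0$. On $\{S\ge\delta t\}$, (1.3) shows that $\ell_0>0$ outside an event of vanishing probability.
\end{proof}

\section{Occupation times of long rods on growing windows}

We can now prove (0.3) and (0.4).

\begin{theorem}
Assume that $\liminf t/\log N>0$, and let $r=r_N\ge2$.

{\rm(i)} If $\log r=o(\sqrt t)$ and $r=o(N/\log^kN)$ for every $k$, then {\rm(0.2)} holds. Moreover, $\psi$ can be taken independent of a variable $S$ such that $(S-\cL_0)/t\to0$ in probability.

{\rm(ii)} If {\rm(0.2)} holds, then $\log r=o(\sqrt t)$ and $r=o(N)$.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume that $t/n\to\alpha\in(0,\infty]$.

(i) Proposition 4.1 applies. For the planar network $D_{r_2}$, both $g$ and $M$ are at most $C\log r_2=o(\sqrt t)$. Given $S$, we use the coupling of Theorem 3.1 if $S\ge c_0M^2$, and an independent free field otherwise. This gives a free field $\gamma$ independent of $S$. For each $\delta>0$, on $\{S\ge\delta t\}$ and outside an event of vanishing probability,
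\[
\max_{y\in D_r}\big|\sqrt{2\ell_y}-\sqrt{2S}-\gamma_y\big|\le C\log r_2/\sqrt{\delta t}\longrightarrow0 .
\]
On $\{S=0\}$ the field $\ell$ vanishes. Define $\psi$ by (1.5) with $R=r_2$. The claim now follows from (4.3) and (4.4).

(ii) Suppose that the conclusion fails. Property (0.2) passes to subsequences and to smaller radii. If $t/n^2$ stays bounded along a subsequence on which the conclusion fails, then $\log r\ge\varepsilon\sqrt t$ along a further subsequence, for some $\varepsilon>0$. If $t/n^2\to\infty$, we get $r\ge\varepsilon N$ instead. It therefore suffices to rule out the following two cases.

\emph{Case 1: $t=O(n^2)$ and $\log r=\varepsilon\sqrt t$, with $\varepsilon>0$ fixed and as small as we wish.} We may assume $r\le\sqrt N$. Then (4.1) holds and $\log r_2\sim\log r$. For $1\le i\le I=[r^{1/8}]$, let $y_i=(i[r^{3/4}],0)$ and $y_i'=y_i+(0,[r^{1/2}])$. Put
\[
\beta=\tfrac14,\qquad\sigma^2=3a(y_1'-y_1)\sim\tfrac3\pi\log r,\qquad F(f)=\frac1I\sum_{i\le I}\exp\big\{\beta(f_{y_i}-f_{y_i'})-\beta^2\sigma^2/2\big\}.
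\]
The function $F$ is unchanged when a constant is added to $f$. For $f=\psi/\sqrt2$, the increments in $F$ have variance $\sigma^2$ and mutual covariances $O(r^{-1/2})$. Since $3\beta^2/\pi<1/8$, we get $F(\psi/\sqrt2)\to1$ in $L^2$. By (1.5), the same holds for $F(\gamma)$, where $\gamma$ is the free field of $D_{r_2}$.

The event $\{t/2\le S\le2t\}$ has probability bounded away from zero, because $P[1/2<\zeta<2]>0$. On this event, (0.2), (4.3) and (4.4) imply that $F(\sqrt{2\ell})\to1$ in probability. So there are deterministic levels $s=s_N\in[t/2,2t]$ such that $F(\rho)\to1$ in probability, where $\rho=\sqrt{2L_s}$ on the planar network $D_{r_2}$.

For small $\varepsilon$, Theorem 3.1 applies. It gives $F(\rho)\le CF(\gamma)$ outside an event of probability $Cr^{-c/\varepsilon^2}$. Also $E[F(\rho)^4]\le r^C$ by (1.3). For small $\varepsilon$, the variables $F(\rho)$ are thus bounded in $L^2$, and
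\begin{equation}
E[F(\rho)]\longrightarrow1. \tag{5.1}
\end{equation}

We now estimate this expectation directly. Fix a pair $(y,y')=(y_i,y_i')$. Put $k_+=G_{yy}-G_{yy'}$ and $k_-=G_{y'y'}-G_{yy'}$. By (1.4), both equal $\sigma^2/2+o(1)$. By (1.2), the pair $(\rho_y,\rho_{y'})$ can be sampled as follows. Run a zero-dimensional Bessel process from $\sqrt{2s}$ for time $G_{yy'}$, reaching a value $x$. Then run two independent such processes from $x$, for times $k_+$ and $k_-$. By (1.3), $x\in[\frac12\sqrt t,3\sqrt t]$ with probability tending to one.

Until it hits zero, the Bessel process solves $dx_v=dB_v-dv/(2x_v)$. On paths that stay positive,
\[
e^{\pm\beta(x_k-x)}=e^{\pm\beta B_k}\exp\Big\{\mp\frac\beta2\int_0^k\frac{dv}{x_v}\Big\}.
\]
Weighting by $e^{\pm\beta B_k-\beta^2k/2}$ gives $B$ the drift $\pm\beta$. Take $k=k_\pm$, which is of order $\varepsilon\sqrt t$, and $x$ in the above range. Under the weighted law, $x_v=x\pm\beta v+o(x)$ for all $v\le k$, with probability tending to one. Hence
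\[
E_x\big[e^{\pm\beta(x_{k_\pm}-x)}\big]\ge(1-o(1))\,e^{\beta^2k_\pm/2}\,(1\pm\beta k_\pm/x)^{-1/2}.
\]
Multiplying the two bounds, we obtain
\[
E[F(\rho)]\ge(1-o(1))\Big(1-\frac{\beta^2\sigma^4}{36\,t}\Big)^{-1/2}\ge1+c\varepsilon^2-o(1).
\]
This contradicts (5.1).

\emph{Case 2: $t/n^2\to\infty$ and $r=\varepsilon N$, with $0<\varepsilon\le1$.} Let $f$ be the difference of the uniform probabilities on the two discs of radius $r/4$ centered at $(\pm[r/2],0)$. By (1.2), $\operatorname{Cov}(L_{x,u},L_{x',u})=2ug(x,x')$. In particular $\Var\cL_y\le Ctn$, and
\[
E\Big|\sqrt{\cL_y}-\sqrt t-\frac{\cL_y-t}{2\sqrt t}\Big|\le\frac{\Var\cL_y}{2t^{3/2}}\le\frac{Cn}{\sqrt t}\longrightarrow0 .
\]
So (0.2) implies that $(f,\cL)/\sqrt t-(f,\psi)\to0$ in probability.

Let $p_s$ be the heat kernel of $Y$. Let $\pi_s$ be the probability that $Z$, started uniformly in $J$, lies in $J$ at time $s$. Then
\[
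E\big[(f,\cL)^2/t\big]=2\int_0^\infty(f,p_sf)\,\pi_s\,ds,\qquad E[(f,\psi)^2]=2\int_0^\infty(f,p_sf)\,ds .
\]
The second quantity stays bounded, by the asymptotics of $a(\cdot)$. One has $(f,p_sf)\ge0$ for all $s$. For $N^2\le s\le2N^2$, the local central limit theorem gives $(f,p_sf)\ge c(\varepsilon)N^{-2}$ and $1-\pi_s\ge c$. The first quantity is therefore smaller than the second by at least $c(\varepsilon)$. Along a subsequence on which $E[(f,\psi)^2]$ converges, this contradicts Fatou's lemma.
\end{proof}

\begin{remark}
(1) Suppose that $t/\log N\to\alpha$. Multiply (0.2) by $(\sqrt{\cL_y}+\sqrt{\cL_0})/\sqrt t$. If $\log r=o(t^{1/4})$ and $r/N$ is negligible, the coupling of Theorem 5.1(i) gives
\[
\max_{y\in D_r}\Big|\frac{\cL_y-\cL_0}{\sqrt t}-\sqrt{\cL_0/t}\;\psi_y\Big|\longrightarrow0\quad\text{in probability}.
\]
Since $\psi$ is independent of $S$, the two limits in (0.1) hold jointly, with the same $\zeta$.

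(2) When $t\gg\log^2N$, we expect $r=o(N)$ to be sufficient for (0.2), but we have not proved it. The stronger assumption that $r/N$ is negligible is needed only for the reduction of Section 4. It lets us discard the trajectories that pass near the ends of the rods.
\end{remark}

\end{document}
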